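\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syz}{Syz}

\begin{document}

\title[The principal component is not Cohen--Macaulay]{A short proof that the
principal component of the Hilbert scheme of fourteen points is not Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The principal component $H_{n,d}$ of $\Hilb^n(\C^d)$ is the closure of the set of
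radical ideals, with its reduced structure. This paper concerns its singularities.
Background can be found in \cite[Chapter 18]{MS}.

Haiman \cite[Section 5.2]{Haiman} conjectured that the isospectral Hilbert scheme
over $H_{n,d}$ is always normal and Cohen--Macaulay. Both properties would descend to
$H_{n,d}$. The main theorem of Lee's paper \cite{Lee} asserts that $H_{9,8}$ is not
Cohen--Macaulay at the square $\m^2$ of a maximal ideal. His argument depends on a
computation of minimal generators of degree $90$. Ga\l\k{a}zka and Micha\l ek \cite{GM},
confirming an observation of Jelisiejew and Sammartano, report that a generator claimed
to be minimal is not, and that this leaves the Cohen--Macaulay question open.

We give a counterexample that can be checked by hand. We show that fourteen general
points of $\C^6$ are determined, up to translation and scaling, by the leading forms
of their equations, while a certain special configuration is determined only up to
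finitely many choices. Zariski's connectedness theorem then gives the following.

\begin{theoremalpha}\label{main}
For every $d\geq 13$, the principal component of $\Hilb^{d+1}(\C^d)$ is neither
Cohen--Macaulay nor normal at $\m^2$. Moreover, $H_{n,d}$ is neither Cohen--Macaulay
nor normal whenever $n\geq 14$ and $d\geq 6$.
\end{theoremalpha}

\emph{This falls short of Lee's statement, which is the case $d=8$.} We do not prove
that case, or the cases $9\leq d\leq 12$, and we do not know whether they are true.
Theorem~\ref{main} gives his conclusion with fourteen points in place of nine. It also
gives his intended application, namely that the Cohen--Macaulay assertion in Haiman's
conjecture is false.

There are several closely related recent results. Ga\l\k{a}zka and Micha\l ek \cite{GM}
prove that $H_{10,9}$ is not Gorenstein. Ercan \cite{Ercan} proves that the isospectral
scheme over $H_{10,5}$ is not normal. Both use the smoothability of algebras with
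Hilbert function $(1,5,4)$ from \cite{GKS}. The bibliography of \cite{Ercan} also lists
a preprint of Ga\l\k{a}zka \cite{Gal} on nonnormality and depth of principal
components. We have not seen it, and its results may overlap with Theorem~\ref{main}
or improve on it.

We now describe the argument. Let
$$S=\C[a_0,a_1,a_2,b_0,b_1,b_2],$$
with subscripts read modulo $3$, and let $\m$ be the ideal of the origin. Let
$U\subset\Hilb^{14}(\C^6)$ be the open subscheme of ideals $I$ for which the fourteen
monomials
\begin{equation}\label{basis}
1,\quad a_i,\quad b_i,\quad u_i=a_{i+1}a_{i+2},\quad w_i=a_ib_{i+1},\quad z=a_0b_2
\end{equation}
are a basis of $S/I$. This is one of the standard affine charts \cite[Chapter 18]{MS}.
Its coordinate ring is generated by the coefficients $p_{f,g}$ in the expansions
$f\equiv\sum_g p_{f,g}\,g \pmod I$, where $g$ runs over \eqref{basis} and $f$ is any
other monomial. Scaling $\C^6$ grades this ring, and
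$\deg p_{f,g}=\deg f-\deg g\geq 0$.

The span of \eqref{basis} is stable under translations, so $U$ is too. Hence
$$U\cap H_{14,6}\cong \C^6\times X,$$
where $X$ parameterizes the subschemes in $U\cap H_{14,6}$ whose center of mass is the
origin. Thus $X=\Spec R$ for a finitely generated graded domain
$R=\bigoplus_{j\geq0}R_j$. The subvariety $Z=V(R_+)\cong\Spec R_0$ consists of the
homogeneous ideals in $X$. The closed points of $\Proj R$ are the points of
$X\setminus Z$ up to scaling.

\begin{thm}\label{fibers}
The morphism $\pi:\Proj R\to\Spec R_0$ is birational and has a disconnected fiber.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{fibers} and Lemma~\ref{connected} below, $X$ is neither
Cohen--Macaulay nor normal. The same is then true of $U\cap H_{14,6}$, and
Proposition~\ref{propagate} applies.
\end{proof}

\begin{lem}\label{connected}
Let $R=\bigoplus_{j\geq 0}R_j$ be a finitely generated graded $\C$-algebra which is a
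domain, with $R\neq R_0$. Suppose that $\pi:\Proj R\to\Spec R_0$ is birational. If $R$
is Cohen--Macaulay or normal, then every fiber of $\pi$ is connected.
\end{lem}

\begin{prop}\label{propagate}
Let $\mathcal P$ be the property of being Cohen--Macaulay, or that of being normal.
Suppose that $H_{14,6}$ fails $\mathcal P$ at a point of $U$. Then $H_{n,d}$ fails
$\mathcal P$ for all $n\geq14$ and $d\geq 6$, and $H_{d+1,d}$ fails $\mathcal P$ at
$\m^2$ for all $d\geq 13$.
\end{prop}

Several ideas are borrowed. The use of linear syzygies to control deformations of
negative degree goes back to Iarrobino and Emsalem \cite{IE} and Shafarevich
\cite{Sha}; see also \cite{Jel}. The passage from a set of points to its leading forms
is studied in \cite{CEVV,EV}, and Ercan \cite{Ercan} relates its degree to the number
of branches of $H_{n,d}$ along a divisor. Our special configuration contains seven
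points of a Cayley octad, so that the quadrics through it have one more base point.
The idea of passing between a scheme and one of length one greater was suggested by
Szachniewicz's proof that $\Hilb^{13}(\C^6)$ is nonreduced \cite{Sza}.

\section{Ideals with given leading forms}

In this section we give a linear condition under which the leading forms of the
quadrics in an ideal determine their lower terms.

For $I\in U$, write $I_{\leq2}$ for the space of polynomials of degree at most $2$ in
$I$. It has dimension $28-14=14$ and contains no nonzero polynomial of degree at most
$1$. So its leading forms make up a $14$-dimensional space $Q=Q(I)\subset S_2$, and
$$I_{\leq2}=\{\,q+\varphi_I(q)+c_I(q)\mid q\in Q\,\}$$
for unique linear maps $\varphi_I:Q\to S_1$ and $c_I:Q\to\C$. Setting the coordinates
of positive degree to zero turns $I$ into $Q\oplus\m^3$. We therefore regard the points
of $Z$ as subspaces of $S_2$, and then $\pi$ is induced by $I\mapsto Q(I)$.

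\begin{defn}
For a subspace $Q\subset S_2$, let $\Syz(Q)$ be the kernel of the multiplication map
$S_1\otimes Q\to S_3$. A linear map $\varphi:Q\to S_1$ \emph{respects} a syzygy
$\sum x_j\otimes q_j\in\Syz(Q)$ if $\sum x_j\varphi(q_j)\in Q$. Let $K(Q)$ be the space
of maps that respect every element of $\Syz(Q)$.
\end{defn}

By the Leibniz rule, $K(Q)$ contains the directional derivatives $\partial_v$ for
$v\in\C^6$. By a \emph{homothety} we mean a map $x\mapsto\lambda x+v$ of $\C^6$ with
$\lambda\neq0$. Pulling $I$ back by this map preserves $Q(I)$ and replaces $\varphi_I$
by $\lambda^{-1}(\varphi_I+\partial_v)$.

\begin{lem}\label{recover}
Let $I,J\in U$ satisfy $Q(I)=Q(J)=Q$. Suppose that the origin is the only common zero
of $Q$, and that $\dim K(Q)\leq 7$. If neither $I_{\leq 2}$ nor $J_{\leq2}$ is a
translate of $Q$, then a homothety carries $I_{\leq2}$ onto $J_{\leq2}$.
\end{lem}

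\begin{proof}
If $\partial_v$ kills $Q$, then $v$ is a common zero of $Q$. So the directional
derivatives form a $6$-dimensional subspace $T\subset K(Q)$.

For $\sum x_j\otimes q_j\in\Syz(Q)$, the polynomial
$\sum x_j\varphi_I(q_j)+\sum c_I(q_j)x_j$ lies in $I_{\leq2}$. It follows that
$\varphi_I\in K(Q)$ and that
\begin{equation}\label{constants}
\sum c_I(q_j)x_j=\varphi_I\Big(\sum x_j\varphi_I(q_j)\Big).
\end{equation}

We claim that $\varphi_I$ determines $c_I$, and hence $I_{\leq 2}$. Suppose that two
ideals have the same $Q$ and the same $\varphi$, and that their constant terms differ
by $c\neq0$. By \eqref{constants}, the maps $q\mapsto c(q)x$ with $x\in S_1$ form a
$6$-dimensional subspace of $K(Q)$. This subspace meets $T$ in dimension at least $5$.
So $\ker c$ is killed by five independent directional derivatives, and consists of
multiples of a single square. This is impossible, since $\dim\ker c=13$.

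If $\varphi_I$ were in $T$, a translate of $I$ would have $\varphi=0$, as does
$Q\oplus\m^3$. By the claim, $I_{\leq2}$ would be a translate of $Q$. Thus $\varphi_I$,
and likewise $\varphi_J$, is nonzero in $K(Q)/T$. This quotient has dimension at most
one, so after a homothety $\varphi_I=\varphi_J$. The claim now gives
$I_{\leq2}=J_{\leq2}$.
\end{proof}

\section{A configuration of fourteen points}

In this section we prove Theorem~\ref{fibers}. Grade $S$ by $\mathbb Z/7$, giving
$a_0,a_1,a_2,b_0,b_1,b_2$ the \emph{weights} $1,2,4,5,3,6$. Raising all subscripts by
one doubles the weights. For $\varepsilon\in\C$, let $\Gamma_\varepsilon$ consist of
the fourteen points
$$(\zeta,\zeta^2,\zeta^4,\zeta^5,\zeta^3,\zeta^6),\qquad
(\zeta,\zeta^2,\zeta^4,\varepsilon\zeta^5,0,0)\qquad(\zeta^7=1).$$
This is a union of two orbits of the seventh roots of unity, and its center of mass is
the origin.

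A polynomial of weight $k$ restricts to the two orbits of $\Gamma_0$ as $\zeta^k$ times
a pair of constants. The monomials $1,a_i,u_i$ give the pair $(1,1)$, once in each
weight. The monomials $z,w_i,b_i$ give the pair $(1,0)$, once in each weight. Hence
$\Gamma_0\in X$, and so $\Gamma_\varepsilon\in X$ for $\varepsilon$ near $0$. Write
$Q_\varepsilon\in Z$ for its space of leading forms.

The following polynomials vanish on $\Gamma_0$:
\begin{equation}\label{quadrics}
\begin{gathered}
a_i^2-a_{i+1},\qquad a_ib_i-b_{i+2},\qquad b_i^2-b_{i+1},\\
D_i=a_ib_{i+1}-b_ib_{i+2},\qquad E_i=a_ib_{i+2}-b_ia_{i+1}.
\end{gathered}
\end{equation}
The only linear relation among these fifteen is $E_0+E_1+E_2=0$. So they span the
polynomials of degree at most $2$ vanishing on $\Gamma_0$, and
$$Q_0=\langle\, a_i^2,\ a_ib_i,\ b_i^2,\ D_i,\ E_i\mid i\in\mathbb Z/3\,\rangle .$$

Put $P_i=\langle a_i,b_i\rangle$, so that $S_1=P_0\oplus P_1\oplus P_2$. When $i$ is
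fixed we omit the subscript $i$, and we denote the subscripts $i+1$ and $i+2$ by one
and two primes. The space $S_2/Q_0$ has the basis $u,u',u'',w,w',w'',z$, and the
products of the variables in it are as follows.
$$
\begin{array}{c|cccccc}
    & a   & b   & a'  & b'  & a'' & b''\\ \hline
a   & 0   & 0   & u'' & w   & u'  & z  \\
b   & 0   & 0   & z   & w'  & w'' & w  \\
a'  & u'' & z   & 0   & 0   & u   & w' \\
b'  & w   & w'  & 0   & 0   & z   & w''\\
a'' & u'  & w'' & u   & z   & 0   & 0  \\
b'' & z   & w   & w'  & w'' & 0   & 0
\end{array}
$$
In particular, multiplication by $a_i$ or by $b_i$, as a map $S_1\to S_2/Q_0$, has
kernel $P_i$. The next lemma is the main computation of the paper.

\begin{lem}\label{computation}
The maps $\varphi:Q_0\to S_1$ that respect every syzygy of nonzero weight form a space
of dimension at most $7$. In particular, $\dim K(Q_0)\leq7$.
\end{lem}

\begin{proof}
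After subtracting a directional derivative, we may assume for each $i$ that
$\varphi(a_ib_i)$ has no component in $P_i$. We show that $\varphi$ is then determined
by one scalar. Fix $i$. We use the syzygies
\begin{align}
a\cdot b^2&=b\cdot ab,\label{s1}\\
b\cdot E&=b''\cdot ab-a'\cdot b^2,\label{s2}\\
a\cdot E&=b''\cdot a^2-a'\cdot ab,\label{s3}\\
b\cdot D&=b'\cdot ab-b''\cdot b^2,\label{s4}\\
a\cdot D&=b'\cdot a^2-b''\cdot ab,\label{s5}\\
a''\cdot D+a\cdot E'&=a'\cdot ab-b\cdot a''b''.\label{s6}
\end{align}
Their weights are $2^i$ times $4,5,1,2,5,1$, all nonzero. Applying $\varphi$ to the
quadratic factors therefore gives equations in $S_2/Q_0$, which we solve using the
table.

The first two rows of the table have only the basis elements $w$ and $z$ in common.
So \eqref{s1} gives
$$\varphi(ab)=sa'+tb'',\qquad \varphi(b^2)=pa+rb+tb'+sb''$$
for some scalars $p,r,s,t$. The next four syzygies give, in turn:
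\begin{itemize}
\item $b\,\varphi(E)=-pu''-rz$. Hence $p=0$ and $\varphi(E)\in -ra'+P$.
\item $b''\varphi(a^2)=-ru''+tw'$. Hence $r=0$ and $\varphi(a^2)\in ta'+P''$.
\item $b\,\varphi(D)=0$. Hence $\varphi(D)\in P$.
\item $b'\varphi(a^2)=sw'$. Hence $\varphi(a^2)\in sb+P'$.
\end{itemize}
The two descriptions of $\varphi(a^2)$ force $s=0$ and $\varphi(a^2)=ta'$. Thus for
each $i$ there is a scalar $t_i$ with
$$\varphi(a_i^2)=t_ia_{i+1},\qquad \varphi(a_ib_i)=t_ib_{i+2},\qquad
\varphi(b_i^2)=t_ib_{i+1},$$
and both $\varphi(D_i)$ and $\varphi(E_i)$ lie in $P_i$. Since $\sum E_i=0$ and the
$P_i$ are independent, every $\varphi(E_i)$ is zero. Now \eqref{s6} gives
$$a''\varphi(D)=(t-t'')w'.$$
Multiplication by $a''$ maps $P$ isomorphically onto $\langle u',w''\rangle$. Therefore
$\varphi(D_i)=0$ for all $i$, and $t_0=t_1=t_2$.
\end{proof}

\begin{lem}\label{general}
For all $Q$ in a dense open subset of $Z$, we have $S_1Q=S_3$ and $\dim K(Q)\leq7$.
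\end{lem}

\begin{proof}
The condition $S_1Q=S_3$ is open. Where it holds, the spaces $\Syz(Q)$ form a vector
bundle, and $K(Q)$ is the kernel of a map
$$\Hom(Q,S_1)\longrightarrow\Hom(\Syz(Q),S_2/Q)$$
of vector bundles. So the two conditions together are open. Since $Z$ is irreducible,
it suffices to verify them for $Q_\varepsilon$ with $\varepsilon$ small and nonzero.

A cubic monomial with two factors from the same $P_i$ lies in $S_1Q_0$. The products
$b'D$, $b'E$ and $a'E$ then show that $bb'b''$, $ab'b''$ and $aa'b''$ lie in $S_1Q_0$
for each $i$. This accounts for every cubic monomial except $a_0a_1a_2$. Hence
\begin{equation}\label{cubics}
S_1Q_\varepsilon+\C\,a_0a_1a_2=S_3
\end{equation}
holds for $\varepsilon=0$, and therefore for all $\varepsilon$ near $0$.

Each $Q_\varepsilon$ is graded by weight, and $a_0a_1a_2$ has weight zero. By
\eqref{cubics}, the map $S_1\otimes Q_\varepsilon\to S_3$ is onto in every nonzero
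weight. The syzygies of each nonzero weight thus form a vector bundle over a
neighborhood of $\varepsilon=0$. Lemma~\ref{computation} and semicontinuity give
$\dim K(Q_\varepsilon)\leq7$ for $\varepsilon$ near $0$.

Finally, $a_0^2-a_1$ and $a_0b_0-\varepsilon a_1a_2-(1-\varepsilon)b_2$ vanish on
$\Gamma_\varepsilon$. So
$$\varepsilon\,a_0a_1a_2=b_0\cdot a_0^2-a_0\cdot(a_0b_0-\varepsilon a_1a_2)
\in S_1Q_\varepsilon .$$
For small $\varepsilon\neq0$, equation \eqref{cubics} now gives $S_1Q_\varepsilon=S_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibers}]
We first show that $\pi$ is birational. Let $Q$ be as in Lemma~\ref{general}, so that
$Q$ generates the ideal $Q\oplus\m^3$ of colength $14$. If $I\in X$ lies over $Q$, then
$I_{\leq2}$ generates an ideal of colength at most $14$, which must be $I$. If moreover
$I_{\leq2}$ is a translate of $Q$, then $I$ is a translate of $Q\oplus\m^3$ with center
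of mass at the origin, so $I\in Z$. By Lemma~\ref{recover}, any two points of
$X\setminus Z$ over $Q$ therefore differ by a homothety. This homothety fixes their
common center of mass, so they define the same point of $\Proj R$. Thus $\pi$ is
injective over a dense open subset of $Z$. It is dominant because $R_0\subset R$.
Since the characteristic is zero, it is birational.

Next we show that the fiber $F=\pi^{-1}(Q_0)$ is disconnected. A common zero of
\eqref{quadrics} is determined by $(a_0,b_0)$ and satisfies
$$a_0^8=a_0,\qquad b_0^8=b_0,\qquad a_0b_0=b_0^4 .$$
These equations have eight solutions with $b_0=0$ and seven with $b_0\neq0$. So the
zero set of \eqref{quadrics} is the set of fifteen points
$\Gamma^+=\Gamma_0\cup\{0\}$.

Let $F^\circ\subset F$ be the open subset given by radical ideals. For a radical ideal
$I$ over $Q_0$, the space $I_{\leq2}$ has at least fourteen common zeros, so it is not
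a translate of $Q_0$, whose only common zero is the origin. By Lemmas~\ref{recover}
and~\ref{computation}, a homothety carries the points of $I$ into $\Gamma^+$. Hence
$F^\circ$ is finite, and each of its points is both open and closed in $F$. One of
these points is given by $\Gamma_0$, and it remains to find another.

No monomial of degree $1$ or $2$ in $a_0,a_1,a_2$ has weight zero. Therefore
$$\sum_{\zeta^7=1}g(\zeta,\zeta^2,\zeta^4,0,0,0)=7\,g(0)
\qquad\text{whenever }\deg g\leq2 .$$
Let $\gamma=(1,1,1,0,0,0)$ and $\Delta=\Gamma^+\setminus\{\gamma\}$. By this identity,
a polynomial of degree at most $2$ vanishes on $\Delta$ if and only if it vanishes on
$\Gamma_0$. So $\Delta$ lies in $U$ and has leading forms $Q_0$, and its centered
translate gives a point of $F^\circ$.

Suppose that a homothety carried $\Gamma_0$ to $\Delta$. It would preserve the span of
\eqref{quadrics}, hence the set $\Gamma^+$, hence the center of mass of $\Gamma^+$,
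which is $0$. It would also send the omitted point $0$ to the omitted point $\gamma$.
This contradiction shows that the two points of $F^\circ$ are distinct.
\end{proof}

\section{Proof of Lemma~\ref{connected}}

We combine two standard facts. First, on a variety that is Cohen--Macaulay or normal,
a rational function that is regular outside a closed subset of codimension at least two
is regular everywhere. Indeed, a Noetherian domain is the intersection of its
localizations at the primes associated to nonzero principal ideals
\cite[Proposition 11.3]{Eis}, and under either hypothesis these primes have height one.
Second, a projective morphism $\pi:Y\to Z$ of Noetherian schemes with
$\pi_*\mathcal O_Y=\mathcal O_Z$ has connected fibers \cite[Corollary III.11.3]{Har}.

\begin{proof}[Proof of Lemma~\ref{connected}]
By the second fact, it suffices to show that every regular function $g$ on $\Proj R$
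lies in $R_0$. Since $\pi$ is birational, $g=f/h$ with $f,h\in R_0$ and $h\neq0$.
Regard $g$ as a rational function on $\Spec R$. It is regular outside $V(R_+)$, being
pulled back from $\Proj R$, and it is also regular outside $V(h)$. Now
$V(R_+)\cong\Spec R_0$ is a proper irreducible subvariety on which $h$ does not vanish
identically. So $V(R_+)\cap V(h)$ has codimension at least two, and $g\in R$ by the
first fact. As $g$ has degree zero, it lies in $R_0$.
\end{proof}

\section{Proof of Proposition~\ref{propagate}}

The reductions in this section are well known. For either choice of $\mathcal P$, the
locus where $\mathcal P$ fails is closed, and taking a product with a smooth variety
does not affect whether $\mathcal P$ holds at a point.

\begin{proof}[Proof of Proposition~\ref{propagate}]
We first add points. Take a subscheme in $U$ at which $H_{14,6}$ fails $\mathcal P$,
and adjoin $n-14$ distinct points outside its support. Call the resulting ideal $I$.
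Near $I$, the scheme $\Hilb^n(\C^6)$ is analytically isomorphic to an open subset of
$\Hilb^{14}(\C^6)\times\C^{6(n-14)}$. The isomorphism matches the loci of reduced
subschemes, and hence their closures. So $H_{n,6}$ fails $\mathcal P$ at $I$. Note that
$1$ and the six variables remain linearly independent modulo $I$.

Next we add variables. Consider the open subscheme of $\Hilb^n(\C^{d+1})$ on which the
quotient algebra is generated by $x_1,\dots,x_d$. To give a point of it is to give an
ideal $J\in\Hilb^n(\C^d)$ together with an arbitrary element of $\C[x_1,\dots,x_d]/J$,
the image of $x_{d+1}$. The same holds in families, so this open subscheme is a vector
bundle of rank $n$ over $\Hilb^n(\C^d)$. A point of the bundle is radical exactly when
$J$ is. Hence the restriction of the bundle to $H_{n,d}$ is an open subset of
$H_{n,d+1}$. If $\mathcal P$ fails at $J$, it therefore fails at every point over $J$.
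By induction, $H_{n,d}$ fails $\mathcal P$ for all $n\geq14$ and $d\geq6$.

Finally, let $d\geq13$ and $n=d+1$. Starting from $I$, choose the images of
$x_7,\dots,x_d$ so that $1,x_1,\dots,x_d$ is a basis of the quotient algebra. We obtain
an ideal $J$ at which $H_{d+1,d}$ fails $\mathcal P$, and every $x_ix_j$ is the leading
form of an element of $J$. When the subscheme is scaled down to the origin, the limit
ideal therefore contains $\m^2$, and it equals $\m^2$ because both have colength $d+1$.
The locus where $\mathcal P$ fails is closed and stable under scaling, so it contains
$\m^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CEVV}
D. A. Cartwright, D. Erman, M. Velasco, B. Viray, Hilbert schemes of 8 points,
Algebra Number Theory \textbf{3} (2009), 763--795.

\bibitem{Eis}
D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Graduate Texts in Mathematics \textbf{150}, Springer, 1995.

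\bibitem{Ercan}
E. Ercan, Counterexamples to Haiman's conjectures in every dimension greater than two,
arXiv:2611.41207.

\bibitem{EV}
D. Erman, M. Velasco, A syzygetic approach to the smoothability of zero-dimensional
schemes, Adv. Math. \textbf{224} (2010), 1143--1166.

\bibitem{Gal}
M. Ga\l\k{a}zka, Nonnormality and depth of smoothable components of Hilbert schemes of
points, preprint, December 2026, as cited in \cite{Ercan}.

\bibitem{GKS}
M. Ga\l\k{a}zka, H. Keneshlou, K. \v{S}ivic, Components of Hilbert schemes of low
degree and smoothable algebras, arXiv:2512.09428.

\bibitem{GM}
M. Ga\l\k{a}zka, M. Micha\l ek, Non-Gorenstein singularities of the smoothable
component of the Hilbert scheme, arXiv:2612.28277.

\bibitem{Haiman}
M. Haiman, Hilbert schemes, polygraphs and the Macdonald positivity conjecture,
J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{Har}
R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics \textbf{52},
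Springer, 1977.

\bibitem{IE}
A. Iarrobino, J. Emsalem, Some zero-dimensional generic singularities; finite algebras
having small tangent space, Compositio Math. \textbf{36} (1978), 145--188.

\bibitem{Jel}
J. Jelisiejew, Elementary components of Hilbert schemes of points,
J. Lond. Math. Soc. (2) \textbf{100} (2019), 249--272.

\bibitem{Lee}
K. Lee, The singularities of the principal component of the Hilbert scheme of points,
J. Algebra \textbf{324} (2010), 1347--1363; arXiv:0805.3672.

\bibitem{MS}
E. Miller, B. Sturmfels, \emph{Combinatorial commutative algebra},
Graduate Texts in Mathematics \textbf{227}, Springer, 2005.

\bibitem{Sha}
I. R. Shafarevich, Deformations of commutative algebras of class 2,
Leningrad Math. J. \textbf{2} (1991), 1335--1351.

\bibitem{Sza}
M. Szachniewicz, Non-reducedness of the Hilbert schemes of few points,
arXiv:2109.11805.

\end{thebibliography}
\end{document}
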